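\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\bb{\mathbb{B}}
\def\O{\Omega}
\def\S{\Sigma}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Heintze-Karcher inequality]{Capillary hypersurfaces, Heintze-Karcher's inequality and touching balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short Euclidean proof of the Heintze-Karcher-type inequality of Wang and Xia for capillary hypersurfaces in the unit ball, including its equality case. A quadratic change of variables turns the weighted volume of the enclosed domain into an ordinary volume. A family of touching balls then shows that the new domain is covered by straight segments, whose Jacobian is explicit. No Finsler geometry, geometric flow or boundary value problem is needed.
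\end{abstract}

\maketitle

\section{Introduction}

One of the shortest routes to Alexandrov's theorem on embedded hypersurfaces of constant mean curvature passes through the Heintze-Karcher inequality \cite{HK78, Ros87}. It says that a bounded domain $\O\subset\rr^{n+1}$ whose boundary $\S$ has mean curvature $H>0$ satisfies
\[
\int_\S\frac1H\ge\frac{n+1}{n}|\O|,
\]
and that balls are the only extremals.

Inequalities of this kind are usually proved in one of two ways. Following Ros \cite{Ros87}, one can insert the solution of a boundary value problem into a Reilly-type formula; see also Qiu-Xia \cite{QX15}. Following Heintze-Karcher \cite{HK78}, one can sweep out $\O$ by parallel hypersurfaces. Montiel-Ros \cite{MR91} gave a very direct form of the second argument, and Brendle \cite{Br13} extended it to warped products. We shall use the form due to Montiel and Ros.

We first describe the setting. Let $n\ge1$, let $\bb=\{|x|<1\}\subset\rr^{n+1}$, and let $\S\subset\overline\bb\cap\{x_{n+1}>0\}$ be a smooth, compact, embedded hypersurface which meets $\p\bb$ transversally, and exactly along its nonempty boundary $\p\S$. The enclosed domain is the connected open set $\O\subset\bb$ with $\p\O=\S\cup T$, where $T$ is a region in the upper hemisphere of $\p\bb$. Let $\nu$ be the unit normal of $\S$ pointing out of $\O$. The principal curvatures $\kappa_1,\dots,\kappa_n$ are the eigenvalues of $d\nu$, and $H=\sum_i\kappa_i$. The contact angle $\theta(x)\in(0,\pi)$ is defined by
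\[
\<\nu(x),x\>=-\cos\theta(x),\qquad x\in\p\S,
\]
and $\S$ is called $\theta_0$-capillary if $\theta\equiv\theta_0$. We write $E_{n+1}=(0,\dots,0,1)$.

Wang-Xia \cite{WX19} proved a weighted Heintze-Karcher inequality for the free boundary case $\theta_0=\frac\pi2$ by a Reilly-type formula. For acute angles this method leads to an inequality with a nonlocal correction term, see Jia-Xia-Zhang \cite{JXZ22} and, for substatic manifolds, Guimar\~aes \cite{Gui26}. The form that matches the Minkowski formula of \cite{WX19} was obtained in \cite{WX24}. Our purpose is to give an elementary proof of it.

\begin{theorem}[Wang-Xia \cite{WX24}]\label{main}
Let $\theta_0\in(0,\pi)$, and let $\S$ and $\O$ be as above. Suppose that $H>0$ on $\S$, that $\theta\le\theta_0$ on $\p\S$, and that
\begin{equation}\label{height}
\S\subset\{x_{n+1}>|\cos\theta_0|\}.
\end{equation}
Then
\begin{equation}\label{HK}
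\int_\S\frac{x_{n+1}+\cos\theta_0\<\nu,E_{n+1}\>}{H}\ge\frac{n+1}{n}\int_\O x_{n+1}.
\end{equation}
The two sides are equal precisely when $\S$ is a $\theta_0$-capillary spherical cap.
\end{theorem}

The proof in \cite{WX24} follows the geodesic normal flow of a Randers metric coming from Zermelo's navigation problem. It relies on the structure of the Finsler cut locus, on an anisotropic comparison of angles, and on the evolution equations of the flow. It also needs the geodesic convexity of the ball, which is deduced from a curvature computation and a global convexity theorem. Hu-Wei-Xia-Zhou \cite{HWXZ25} use a flow of the same type in a hyperbolic half-space.

We work instead with the map $P(x)=(x_1,\dots,x_n,\frac12|x|^2)$, which sends $\p\bb$ into a hyperplane and whose Jacobian is the weight $x_{n+1}$. We show that $P(\O)$ is covered by straight segments starting from $P(\S)$, and that the weighted Jacobian in the theorem is simply
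\[
\big(x_{n+1}+\cos\theta_0\<\nu,E_{n+1}\>\big)\prod_{i=1}^n(1-r\kappa_i),
\]
where $r$ is the parameter along the segment. Inequality \eqref{HK} then follows from the area formula and the AM-GM inequality, as for closed hypersurfaces.

The closest earlier argument is that of Jia-Wang-Xia-Zhang \cite{JWXZ22} for capillary hypersurfaces in a half-space. The idea of excluding a boundary touching point by using spheres whose centre moves as the radius grows is theirs. The map $P$ is also classical: it carries the half-space model of hyperbolic space to a projective model. What we add is a family of spheres adapted to the ball, together with the observation that $P$ makes the resulting parametrization linear in $r$.

The paper is organized as follows. In Section 2, we construct the touching balls. In Section 3, we compute the Jacobian and prove Theorem \ref{main}, and we end with a remark on the relation to Zermelo's navigation.

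\section{Capillary hypersurfaces and touching balls}

From now on the hypotheses of Theorem \ref{main} are in force. We write $x=(x',x_{n+1})$, denote by $B_r(c)$ the open Euclidean ball of radius $r$ about $c$, and set
\[
a=\cos\theta_0,\qquad w=x_{n+1}+a\<\nu,E_{n+1}\>.
\]
By \eqref{height}, $w>0$ on $\S$. Since $\p\O\cap\bb\subset\S$,
\begin{equation}\label{conn}
\text{a connected subset of $\bb\setminus\S$ that meets $\O$ is contained in $\O$.}
\end{equation}
The connected set $\bb\cap\{x_{n+1}\le|a|\}$ misses $\S$, and its closure contains $-E_{n+1}\notin\overline\O$. Hence \eqref{conn} gives $\O\subset\{x_{n+1}>|a|\}$.

We record the balls that touch $\S$ from inside in the set
\[
A=\big\{(p,r)\in{\rm int}(\S)\times(0,\infty):\ B_r(p-r\nu(p))\cap\S=\emptyset\big\}.
\]
It is closed in ${\rm int}(\S)\times(0,\infty)$. If $(p,r)\in A$ and $c=p-r\nu(p)$, then the function $\frac12|x-c|^2$ on $\S$ has an interior minimum at $p$, where its Hessian has the eigenvalues $1-r\kappa_i(p)$. Therefore
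\begin{equation}\label{focal}
1-r\kappa_i(p)\ge0\quad(1\le i\le n)\qquad\text{and}\qquad r\le\frac{n}{H(p)}\qquad\text{on }A.
\end{equation}

The following lemma is the key step.

\begin{lemma}\label{touch}
For every $y\in\O$ there is $(p,r)\in A$ such that the centre $c=p-r\nu(p)$ satisfies
\begin{equation}\label{centre}
c'=y',\qquad |c|^2=|y|^2+2ar+r^2.
\end{equation}
\end{lemma}

\begin{proof}
Recall that $y_{n+1}>|a|$. For $r\ge0$ put
\[
c(r)=(y',s(r)),\qquad s(r)=\sqrt{y_{n+1}^2+2ar+r^2},
\]
so that $c(r)$ satisfies \eqref{centre}. For $r>0$ we have $|y_{n+1}-r|<s(r)<y_{n+1}+r$, and hence $y\in B_r(c(r))$. For any fixed $x\in\S$,
\[
|x-c(r)|^2-r^2=|x'-y'|^2+x_{n+1}^2+y_{n+1}^2+2ar-2x_{n+1}s(r).
\]
This tends to $-\infty$ as $r\to\infty$, because $s(r)/r\to1$ and $x_{n+1}>a$. So the continuous function ${\rm dist}(c(r),\S)-r$, which is positive at $r=0$, vanishes at some $r>0$.

Fix this $r$, let $c=c(r)$, and let $p\in\S$ be a point nearest to $c$. Write $p=c+r\xi$ with $|\xi|=1$, and $\nu=\nu(p)$. The convex set $B_r(c)\cap\bb$ contains $y$ and misses $\S$, so it lies in $\O$ by \eqref{conn}. It remains to show that $\xi=\nu$ and $p\notin\p\S$.

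If $p\in\p\S$, then $|p|=1$ and
\[
1-2r\<\xi,p\>+r^2=|c|^2<1+2ar+r^2.
\]
Together with $\theta(p)\le\theta_0$, this gives
\begin{equation}\label{angle}
\<\xi,p\>>-a\ge\<\nu,p\>\qquad\text{whenever }p\in\p\S.
\end{equation}
Now suppose that $\xi\ne\nu$, and let $v=\nu-\xi$. Then $\<v,\xi\><0$, so $p+tv\in B_r(c)$ for small $t>0$. Also $p+tv\in\bb$ for small $t>0$: this is clear if $p\in{\rm int}(\S)$, and if $p\in\p\S$ then $\<v,p\><0$ by \eqref{angle}. Thus $p+tv\in\O$ for all small $t>0$. This is impossible, since $\<v,\nu\>>0$ and $\nu$ points out of $\O$. Hence $\xi=\nu$, and \eqref{angle} now rules out $p\in\p\S$.
\end{proof}

\section{Heintze-Karcher-type inequality in a ball}

\subsection{The inequality}

Define $P:\rr^{n+1}\to\rr^{n+1}$ and $\Phi:\S\times\rr\to\rr^{n+1}$ by
\[
P(x)=\big(x',\tfrac12|x|^2\big),\qquad
\Phi(p,r)=P(p)-r\big(\nu(p)',\ \<p,\nu(p)\>+a\big).
\]
We have $dP_x(v)=(v',\<x,v\>)$, so $\det dP_x=x_{n+1}$. Since $P$ is injective on $\{x_{n+1}>0\}$,
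\begin{equation}\label{vol}
|P(\O)|=\int_\O x_{n+1}.
\end{equation}
For $c=p-r\nu(p)$, expanding $|c|^2$ gives $\Phi(p,r)=\big(c',\frac12(|c|^2-2ar-r^2)\big)$. Thus \eqref{centre} says that $\Phi(p,r)=P(y)$, and Lemma \ref{touch} becomes
\begin{equation}\label{cover}
P(\O)\subset\Phi(A).
\end{equation}

\begin{lemma}\label{jac}
On $A$, the Jacobian of $\Phi$ is $|J\Phi|=w\prod_{i=1}^n(1-r\kappa_i)$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be orthonormal principal directions at $p$. Then $\p_{e_i}\nu=\kappa_ie_i$ and $\p_{e_i}\<p,\nu\>=\kappa_i\<p,e_i\>$. Moreover, $dP_p(E_{n+1})=p_{n+1}E_{n+1}$. It follows that
\begin{equation}\label{dPhi}
\p_{e_i}\Phi=(1-r\kappa_i)\,dP_p(e_i),\qquad
\p_r\Phi=-dP_p\Big(\nu+\frac{a}{p_{n+1}}E_{n+1}\Big).
\end{equation}
The vectors $e_1,\dots,e_n$ and $\nu+\frac{a}{p_{n+1}}E_{n+1}$ span a parallelepiped of volume $1+\frac{a}{p_{n+1}}\<\nu,E_{n+1}\>=w/p_{n+1}$. Since $\det dP_p=p_{n+1}$, and the factors $1-r\kappa_i$ are nonnegative by \eqref{focal}, the assertion follows.
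\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, the inequality]
The area formula gives $|\Phi(A)|\le\int_A|J\Phi|$. Combining it with \eqref{vol}, \eqref{cover} and Lemma \ref{jac}, and then using \eqref{focal} and the AM-GM inequality, we obtain
\begin{equation}\label{chain}
\begin{aligned}
\int_\O x_{n+1}&\le\int_Aw\prod_{i=1}^n(1-r\kappa_i)
\le\int_Aw\Big(1-\frac{rH}{n}\Big)^n\\
&\le\int_\S w\int_0^{n/H}\Big(1-\frac{rH}{n}\Big)^n dr
=\frac{n}{n+1}\int_\S\frac wH.
\end{aligned}
\end{equation}
This is \eqref{HK}.
\end{proof}

\subsection{The equality case}

We first evaluate the deficit on spherical caps. The vector field used for this is a variant of the conformal Killing field in \cite{WX19}.

\begin{lemma}\label{cap}
If $\O=B_R(c)\cap\bb$, then the contact angle $\theta$ is constant and
\[
\int_\S\frac wH-\frac{n+1}{n}\int_\O x_{n+1}=\frac Rn(\cos\theta-\cos\theta_0)\int_Tx_{n+1}.
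\]
In particular, such a cap gives equality in \eqref{HK} if and only if $\theta=\theta_0$.
\end{lemma}

\begin{proof}
On $\S$ we have $H=n/R$ and $c=x-R\nu$. On $\p\S$ this gives $|c|^2=1+2R\cos\theta+R^2$, so $\theta$ is constant. Let
\[
Z=x_{n+1}(x-c)+\Big(\frac{R^2-|x-c|^2}{2}+Ra\Big)E_{n+1}.
\]
Then ${\rm div}\,Z=(n+1)x_{n+1}$, and $\<Z,\nu\>=Rw$ on $\S$. On $T$,
\[
\<Z,x\>=\Big(\frac{1+R^2-|c|^2}{2}+Ra\Big)x_{n+1}=R(a-\cos\theta)x_{n+1}.
\]
The divergence theorem yields the identity, and $\int_Tx_{n+1}>0$ yields the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, the equality case]
By Lemma \ref{cap}, it suffices to show that equality in \eqref{HK} forces $\O=B_R(c)\cap\bb$ for some ball $B_R(c)$.

Suppose that equality holds. The last inequality in \eqref{chain} is then an equality, so the open set
\[
\{(p,r):p\in{\rm int}(\S),\ 0<r<n/H(p)\}\setminus A
\]
has measure zero and is therefore empty. As $A$ is closed, $(p,n/H(p))\in A$ for every $p\in{\rm int}(\S)$. By \eqref{focal}, $\kappa_i\le H/n$ for all $i$, so $\S$ is umbilical. For $n\ge2$ this implies that $H$ is locally constant. The same is true for $n=1$: the open osculating discs miss $\S$, whereas a curve crosses its osculating circle wherever the derivative of its curvature is nonzero.

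Thus $R=n/H$ and $c=p-R\nu(p)$ are constant on a component $\S_0$ of $\S$, and $B_R(c)$ misses $\S$. The set $B_R(c)\cap\bb$ meets $\O$ near $\S_0$, so it lies in $\O$ by \eqref{conn}. On the other hand, $\S_0\cap\bb$ is open and closed in the connected set $\p B_R(c)\cap\bb$, hence equal to it. The connected set $\O$ therefore misses $\p B_R(c)$, and so lies in $B_R(c)$. We conclude that $\O=B_R(c)\cap\bb$.
\end{proof}

\begin{remark}
Although it is not needed above, the link with \cite{WX24} is easy to describe. The Randers metric used there is the sum of a closed $1$-form and the norm of the Riemannian metric
\[
\alpha=\frac{|dx'|^2}{x_{n+1}^2-a^2}+\frac{x_{n+1}^2\,dx_{n+1}^2}{(x_{n+1}^2-a^2)^2},
\]
so its geodesics have the same trajectories as those of $\alpha$. In the variable $u=\sqrt{x_{n+1}^2-a^2}$ we have $\alpha=u^{-2}(|dx'|^2+du^2)$, which is the hyperbolic metric. Since $|x|^2=|x'|^2+u^2+a^2$, the map $P$ sends its geodesics to straight segments. By \eqref{dPhi}, the line $\Phi(p,\cdot)$ starts in the direction of the image under $dP_p$ of the Finsler normal $-p_{n+1}\nu-aE_{n+1}$. Hence $\Phi$ is the normal exponential map of \cite{WX24}, written in the coordinates $P$ and reparametrized by the Euclidean radius of the touching ball.
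\end{remark}

\end{document}
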